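\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,bm}

\begin{document}
\def\k{{\bf k}}
\def\bnu{{\bm\nu}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\arsinh{\mathop{\rm arsinh}}

\title{Spatial decay of the single-particle density matrix in insulators:\\
exact asymptotics and caustics in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The large-distance form of the density matrix of the two-band tight-binding insulator on the square and simple cubic lattices is derived for all values of the energy parameters and in all directions. The accepted prefactor, $r^{-D/2}$, is shown to fail in special directions (caustics), where it is replaced by $r^{-5/6}$ for $D=2$ and by $r^{-4/3}$ or $r^{-5/4}$ for $D=3$. No other power occurs. For symmetric bands in three dimensions, the inverse decay length vanishes linearly with the direct gap in every direction, with a coefficient found in closed form.
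\end{abstract}

\maketitle

The force on an atom in an insulator is insensitive to what happens far away, although the Bloch states from which it is computed fill the whole crystal. This ``nearsightedness'' \cite{Kohn96} is measured by the single-particle density matrix (DM), the projector onto the occupied states. The range of the DM decides where a linear-scaling electronic-structure calculation may be truncated, and hence what it costs \cite{Goedecker,Benzi}.

In one dimension, Kohn \cite{Kohn59} traced the exponential tail of the DM to branch points of the bands at complex wavevector, and He and Vanderbilt \cite{He} found the accompanying factor $r^{-1/2}$. For $D>1$, general arguments give exponential bounds \cite{Cloizeaux,Benzi} and estimates of the gap dependence \cite{Ismail}. Taraskin, Drabold and Elliott (TDE) \cite{TDE} introduced a two-band model for which they obtained the form $r^{-D/2}e^{-\lambda r}$ for $D=1$--$3$, assuming symmetric bands and weak hybridization. J\c{e}drzejewski and Krokhmalskii (JK) showed that the same integrals describe a band in a staggered potential, and that the TDE formula is accurate only for very weak hybridization \cite{JK03}. For symmetric bands in 2D, they solved the axial and diagonal directions exactly. In other directions they treated small and large gaps, leaving the intermediate range open, and they concluded that the power is always $D/2$ \cite{JK04}. Their later work concerns modulated and anisotropic hopping for $D\le2$ \cite{JK07}. We know of no exact expression for $\lambda$ in 3D.

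In this Letter, we remove both assumptions of TDE and obtain the decay length, amplitude and phase of the DM in every direction in 2D and 3D. For symmetric bands of any hybridization strength, the decay is monotonic inside a cone around each main diagonal and oscillatory outside it. On the surface of the cone, the $r^{-D/2}$ law fails.

The model of Ref.~\cite{TDE} has two orthonormal orbitals, $\mu=1,2$, on each site of a square or simple cubic lattice of unit spacing, with nearest-neighbour hopping:
\begin{equation}
\hat H=\sum_{i\mu}\varepsilon_\mu|i\mu\rangle\langle i\mu|
+\sum_{i\mu,\,j(i)\mu'}t_{\mu\mu'}|i\mu\rangle\langle j\mu'| .
\end{equation}
We take $\varepsilon_1>\varepsilon_2$ and $t_{12}=t_{21}>0$, with the lower band full and the upper band empty. The DM then depends only on $A=(\varepsilon_1-\varepsilon_2)/4t_{12}$ and $b=(t_{11}-t_{22})/2t_{12}$. The TDE assumptions are $b=0$ and $A>D$. We combine the two parameters into
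\begin{equation}
a\equiv B-iC=\frac{A}{1+ib},\qquad B>0 .
\end{equation}
The traceless part of the Bloch Hamiltonian is a positive multiple of $BZ+(S_\k+C)X$. Here $S_\k=\sum_\alpha\cos k_\alpha$, and $Z=(\hat\sigma_z-b\hat\sigma_x)/\sqrt{1+b^2}$ and $X=(\hat\sigma_x+b\hat\sigma_z)/\sqrt{1+b^2}$ are rotated Pauli matrices. The $2\times2$ block of the DM between sites separated by $\bnu\ne0$ is therefore
\begin{equation}
\rho_\bnu=-\frac12\int\frac{d\k}{(2\pi)^D}\,e^{i\k\cdot\bnu}\,
\frac{BZ+(S_\k+C)X}{[B^2+(S_\k+C)^2]^{1/2}} .
\end{equation}
We write $r=|\bnu|$ and $\sigma=\sum_\alpha\nu_\alpha$, and by symmetry take $\nu_1\ge\dots\ge\nu_D\ge0$.

The variables separate, as for lattice Green functions \cite{Koster}, by means of the transforms
\begin{align*}
\frac{1}{\sqrt{B^2+x^2}}&=\frac2\pi\int_0^\infty K_0(B\tau)\cos x\tau\,d\tau,\\
\frac{x}{\sqrt{B^2+x^2}}&=\frac{2B}\pi\int_0^\infty K_1(B\tau)\sin x\tau\,d\tau .
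\end{align*}
Each $k_\alpha$ integral gives $i^{\nu_\alpha}J_{\nu_\alpha}(\tau)$, so that, exactly,
\begin{gather}
\rho_\bnu=-Z\re(i^\sigma I_0)-X\im(i^\sigma I_1),\label{rho}\\
I_j=\int_0^\infty\! f\,d\tau,\quad
f=\frac B\pi K_j(B\tau)e^{iC\tau}\prod_\alpha J_{\nu_\alpha}(\tau).\label{I}
\end{gather}
Changing the sign of $b$ conjugates $I_j$, so we take $C\ge0$. For Green functions at real energies outside the band, the analogous integrand is positive and Laplace's method applies \cite{Michta}. Here the integrand oscillates, and the difficulty is to decide which complex saddle points govern the integral.

The candidates are the solutions $(\tau,y_\alpha)$ of
\begin{equation}
\nu_\alpha=\tau\cosh y_\alpha,\qquad \sum_\alpha\sinh y_\alpha=a .
\label{saddle}
\end{equation}
Eliminating the $y_\alpha$ leaves an equation for $\tau^{-2}$ that is at most quadratic in 2D and quartic in 3D. To label the solutions, we define, with principal branches for $\re\tau>0$ and $\tau\notin[\nu_\alpha,\infty)$,
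\begin{equation}
s_\alpha=\Big(\frac{\nu_\alpha^2}{\tau^2}-1\Big)^{1/2},\quad
\eta_\alpha=\tau s_\alpha-\nu_\alpha\ln\Big(\frac{\nu_\alpha}\tau+s_\alpha\Big).
\end{equation}
The value $\nu_\alpha=0$ is understood as a limit. We have $d\eta_\alpha/d\tau=s_\alpha$, and $\eta_\alpha$ is negative on $(0,\nu_\alpha)$ and imaginary on $(\nu_\alpha,\infty)$. For signs $\zeta_\alpha=\pm1$, let
\begin{equation}
\Phi(\tau)=-a\tau+\sum_\alpha\zeta_\alpha\eta_\alpha,\qquad h=\re\Phi .
\end{equation}
A root of $\Phi'$ solves Eq.~(\ref{saddle}), with $y_\alpha=\zeta_\alpha\ln(\nu_\alpha/\tau+s_\alpha)$. At such a root, $\Phi=-\bnu\cdot{\bf y}$ and $\Phi''=-Q/(\tau\prod_\alpha\sinh y_\alpha)$, where
\begin{equation}
Q=\sum_\alpha\cosh^2y_\alpha\prod_{\beta\ne\alpha}\sinh y_\beta .
\end{equation}

On the real axis, $s_\alpha(\tau\pm i0)=g_\alpha\mp ic_\alpha$, where $g_\alpha,c_\alpha\ge0$ and $g_\alpha c_\alpha=0$. The function $h_0=-B\tau+\sum_\alpha\re\eta_\alpha$ increases strictly up to the point $\tau_*<\nu_1$ at which $\sum_\alpha g_\alpha=B$, and then decreases strictly. The two numbers
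\begin{equation}
C_\pm=c_D(\tau_*)\pm\sum_{\alpha<D}c_\alpha(\tau_*)
\end{equation}
satisfy $0\le C_-\le C_+$, and coincide in 2D. They divide the parameters and directions into four cases.

(0) If $C=C_+$ or $C=C_-$, we \emph{retain} the solutions of Eq.~(\ref{saddle}) with $\tau=\tau_*$ and $\sinh y_\alpha=g_\alpha\pm ic_\alpha$. There is one, except that there are two when $C=0$ and $\nu_2=\nu_3<\tau_*$.

(I) If $C>C_+$, we take all $\zeta_\alpha=+1$, in the upper right quadrant of the $\tau$ plane.

(II) If $C<C_-$, we take $\zeta_D=-1$ and the other signs positive, in the right half-plane slit along $[\nu_D,\infty)$.

(III) If $C_-<C<C_+$, which requires $D=3$ and $b\ne0$, we slit the right half-plane along $[\nu_2,\infty)$. The signs are $(+,-,+)$ above the real axis and $(+,-,-)$ below it. This $\Phi$ is analytic across $(\nu_3,\nu_2)$. It jumps across $(0,\nu_3)$, where we give it its value from below.

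These domains include their boundaries. We call the two sides of the slit, or the real axis in case I, the banks; on them $h=h_0$. An admissible path runs from $0$ to $+\infty$ in case I, and from $+\infty-i0$ to $+\infty+i0$ in cases II and III. If the slit starts at the origin, the path goes through that point. A root $\tau_s$ of $\Phi'$ is \emph{retained} if there are admissible paths on which $h\le h(\tau_s)$, and all of them pass through $\tau_s$. In case III with $\nu_2=\nu_3$, a retained root in the upper quadrant is accompanied by its twin, with $y_2$ and $y_3$ exchanged.

Our main result is the following. Fix any $a$ and any direction, in 2D or 3D. At least one solution is retained. If $Q\ne0$ at the retained solutions, then as $r\to\infty$
\begin{equation}
I_j=\sum_{\rm retained}\Big(\frac BQ\Big)^{1/2}
\frac{e^{-\bnu\cdot{\bf y}}}{(2\pi\tau)^{D/2}}\,\big[1+O(r^{-1})\big].
\label{main}
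\end{equation}
This holds uniformly for $a$ and $\bnu/r$ near the chosen values, the solutions being followed continuously. The square root has the sign given by Gaussian integration along the contours constructed below, and is positive if all $y_\alpha$ are real. If $Q=0$, Eq.~(\ref{main}) is replaced by Eq.~(\ref{airy}) or Eq.~(\ref{cusp}).

Since $\tau\propto r$ along a ray, the prefactor in Eq.~(\ref{main}) is $r^{-D/2}$, and the inverse decay length is
\begin{equation}
\lambda=\re(\bnu\cdot{\bf y})/r .
\end{equation}
The terms cannot cancel systematically. A lattice step ${\bf m}$ multiplies each by $e^{-{\bf m}\cdot{\bf y}}+o(1)$, and distinct exponentials are linearly independent on a block of sites of fixed size.

The proof uses three classical facts \cite{Watson,Olver}. The first is $K_j(x)=(\pi/2x)^{1/2}e^{-x}[1+O(1/x)]$. The second is Kapteyn's inequality for integer order, $|J_{\nu_\alpha}(\tau)|\le e^{\re\eta_\alpha}$, which gives
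\begin{equation}
|f|\le{\rm const}\,(1+\tau^{-1})\,e^{h_0(\tau)}\qquad(\tau>0).
\label{bound}
\end{equation}
The third is the set of Debye forms
\begin{equation}
J_{\nu_\alpha}\simeq\frac{e^{\eta_\alpha}}{\sqrt{2\pi\tau s_\alpha}},\qquad
\tfrac12H^{(1,2)}_{\nu_\alpha}\simeq\frac{\mp i\,e^{-\eta_\alpha}}{\sqrt{2\pi\tau s_\alpha}} .
\label{debye}
\end{equation}
The form for $J$ holds for $\re\tau>0$ off $[\nu_\alpha,\infty)$. That for $H^{(1)}$ ($H^{(2)}$) holds in the upper (lower) quadrant and, by continuation, slightly across the real axis away from $\tau=\nu_\alpha$. The relative error is $O(1/r)$, uniformly on compact sets of $(\nu_\alpha/r,\tau/r)$ in these regions. This includes $\nu_\alpha/r=0$, where the saddle points of the underlying Sommerfeld integrals remain simple.

We begin with case 0. By Eq.~(\ref{bound}), only a small interval of $\tau/r$ around $\tau_*/r$ matters. There we use Eq.~(\ref{debye}) for the factors with $\nu_\alpha>\tau_*$. For the $m$ remaining factors we use $J_\nu=\int_{-\pi}^{\pi}e^{i(\tau\sin\theta-\nu\theta)}d\theta/2\pi$. The exponent becomes
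\begin{equation}
\Psi=-a\tau+\!\sum_{\nu_\alpha>\tau_*}\!\eta_\alpha
+i\!\sum_{\nu_\alpha\le\tau_*}\!(\tau\sin\theta_\alpha-\nu_\alpha\theta_\alpha).
\label{Psi}
\end{equation}
Its real part depends only on $\tau$ and has a nondegenerate maximum at $\tau_*$. Put $\psi=\Psi/r$ and ${\bf x}=(\tau/r,\theta_\alpha)$. We deform ${\bf x}\to{\bf x}+i\delta\chi\nabla\im\psi$, where $\delta>0$ is small and the cutoff $\chi(\tau)\ge0$ equals one near $\tau_*$ and zero at the ends of the interval. By Taylor's theorem, at the image of ${\bf x}$,
\begin{equation}
\re\psi\le\frac{h_0(\tau_*)}r-{\rm const}\Big[\frac{(\tau-\tau_*)^2}{r^2}+\chi|\nabla\im\psi|^2\Big].
\label{descent}
\end{equation}
The integral thus concentrates at the real stationary points, which are the retained solutions with $y_\alpha=i\theta_\alpha$. There the Hessian of $-\Psi$ has determinant $\tau^{m-1}Q/\prod_{\nu_\alpha>\tau_*}\sinh y_\alpha$. If $Q\neq0$, the bracket in Eq.~(\ref{descent}) is a positive definite quadratic form to leading order, and Gaussian integration gives Eq.~(\ref{main}).

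If no $\sinh y_\alpha$ vanishes, $Q\ne0$ because $\sum_\alpha\cosh^2y_\alpha/\sinh y_\alpha$ has a positive real part. If exactly one vanishes, $Q$ is a single nonzero product. Hence $Q=0$ in case 0 only if $C=0$ and $\nu_2=\nu_3=\tau_*$.

In cases I--III, we first count the roots of $\Phi'$. Their number is the net number of times that $\Phi'$ crosses the positive real axis as $\tau$ goes round the boundary. No crossing occurs on the imaginary axis, at large $|\tau|$, or on the banks beyond $\tau_*$, since $\re\Phi'<0$ there. On the banks before $\tau_*$, $\re\Phi'>0$. At $\tau_*\pm i0$,
\begin{equation}
\im\Phi'=\begin{cases}
C-C_+&\text{(I, upper bank only)},\\
C\pm C_-&\text{(II)},\\
C-C_\mp&\text{(III)},
\end{cases}
\end{equation}
which is positive on the upper bank and negative on the lower. Near the origin, $\Phi'\simeq\kappa/\tau$, where $\kappa=\sum_\alpha\zeta_\alpha\nu_\alpha$ is positive except possibly in the lower quadrant of case III.

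In case I, the indentation at the origin and the segment up to $\tau_*$ together give one crossing. In cases II and III, the indentation gives one and the passage round the tip of the slit gives another. If the slit starts at the origin, each quadrant gives one, as in case I. In case III the boundary also runs along both sides of $(0,\nu_3)$, but this adds nothing. Indeed, $\im\Phi'=C>0$ there, and on the lower indentation either $\im\Phi'>0$ (if $\kappa>0$) or $\re\Phi'<0$ (if $\kappa\le0$). There is therefore one root in case I, and there are two, counted with multiplicity, in cases II and III.

Next we construct the contour. Call the far ends of the banks, and the origin approached from above, the valleys; in them $h\to-\infty$. Two observations are needed.

(i) Every component of a set $\{h<{\rm const}\}$ reaches a valley, because $h$ has no local minimum. It is harmonic inside the domain and equals $h_0$ on the banks. It decreases to the left at the tip of the slit, and to the right on the imaginary axis and at large $|\tau|$.

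(ii) Two descending sectors of a root $\tau_s$ cannot be joined by a path that avoids $\tau_s$ and has $h\le h(\tau_s)$. The resulting loop would enclose an ascending sector, contrary to the maximum principle.

Both observations survive the jump in case III. On either side of $(0,\nu_3)$, $h$ decreases upwards, and it drops by $2|\eta_3|$ on crossing, so no extremum lies on this segment. The origin approached from below belongs to the same valley if $\kappa>0$. Otherwise it is not a minimum, since $\re\Phi'<0$ there.

A simple root therefore links two different valleys. Two simple roots cannot link the same pair, by (ii) applied to the higher root. In case I, the single root links $0$ to $+\infty$. In cases II and III there are three valleys, so either one root links the two far ends, or each root links one far end to the origin. A double root has three descending sectors, one leading to each valley. We always obtain an admissible path $\cal P$ on which $h$ attains its maximum, $h_{\max}$, only at one or two roots, each crossed from one descending sector to another. By (ii), these are exactly the retained roots.

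It remains to express $I_j$ as an integral along $\cal P$. In case I this is Cauchy's theorem, with the two ends of $\cal P$ taken along the real axis and bounded by Eq.~(\ref{bound}). In cases II and III we split Bessel functions into Hankel functions, a device used for computing lattice Green functions in Ref.~\cite{Loh}. Let $f_-$ be $f$ with $J$ replaced by $\frac12H^{(2)}$ in the factors that have $\zeta_\alpha=-1$ in the lower quadrant, and let $f_+=f-f_-$.

We may let $\cal P$ start and end at a distant real point $L\propto r$, and otherwise avoid the boundary and the points $\nu_\alpha$. We may also let it cross the real axis transversally, at points $\tau_1,\dots,\tau_{2n+1}$. If ${\cal P}_\pm$ denote its upper and lower parts, Cauchy's theorem gives
\begin{equation}
\int_{{\cal P}_+}\!f_+-\int_{{\cal P}_-}\!f_-
=I_j-\int_L^\infty\! f+\sum_l(-1)^l\!\int_0^{\tau_l}\!f .
\label{split}
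\end{equation}
The integrals on the right are exponentially smaller than $e^{h_{\max}}$, by Eq.~(\ref{bound}), because $h_0$ increases up to $\tau_l$ and $h_0(\tau_l)<h(\tau_l)$. If the slit starts at the origin, the same conclusion holds with a single crossing deep in the valley there. If a retained root is itself a crossing point, we move the switch from $f_-$ to $f_+$ a short way up $\cal P$. This preserves Eq.~(\ref{split}) and the estimate.

The function $f_-$, and also $f_+$ in case II, has the exponent $\Phi$. In case III, the last two Bessel factors appear in $f_+$ as
\begin{equation}
\tfrac12H^{(1)}_{\nu_2}J_{\nu_3}+\tfrac12J_{\nu_2}H^{(1)}_{\nu_3}
-\tfrac14H^{(1)}_{\nu_2}H^{(1)}_{\nu_3}.
\end{equation}
The first term has the exponent $\Phi$. For the second, the real part of the exponent is $h+2\re(\eta_2-\eta_3)$. This is less than $h$ if $\nu_2>\nu_3$, because $\partial\eta/\partial\nu=-\ln(\nu/\tau+s)$ has a negative real part off $[\nu,\infty)$. If $\nu_2=\nu_3$, this term supplies the twin.

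For the third term, we move the contour from ${\cal P}_+$ to the mirror image of ${\cal P}_-$. There the real part of its exponent is $h(\bar\tau)-2C\im\tau$, which is below $h_{\max}$ except at a real retained root. Near such a root $h(\bar\tau)$ varies only quadratically. We can therefore reach the displaced switching point along a short horizontal segment above the root, staying below $h_{\max}$. The third term is thus negligible.

Only the neighbourhoods of the retained roots are left. There the integrand is
\begin{equation}
\pm\Big(\frac{B}{\prod_\alpha\zeta_\alpha s_\alpha}\Big)^{1/2}
\frac{e^{\Phi(\tau)}}{(2\pi\tau)^{(D+1)/2}}\,[1+O(r^{-1})],
\label{local}
\end{equation}
and Gaussian integration gives Eq.~(\ref{main}). In all four cases, the contours are compact after scaling by $r$ and the inequalities are strict. The same contours, adjusted near the saddle points, therefore serve for nearby $a$ and $\bnu/r$. This completes the proof.

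We now treat the two ways in which $Q$ can vanish. The first is a double root in case II or III, i.e.\ a fold caustic \cite{CFU}. For nearby directions, let $\tau_c$ be the zero of $\Phi''$, and let $\ell=[2/\Phi'''(\tau_c)]^{1/3}\propto r^{2/3}$. With $\tau=\tau_c+\ell t$,
\[
\Phi=\Phi(\tau_c)+\ell\Phi'(\tau_c)t+t^3/3+O(t^4r^{-1/3}).
\]
We choose the cube root so that $\cal P$ uses the sectors around $\arg t=\pm\pi/3$. For bounded $\ell\Phi'(\tau_c)$, Eq.~(\ref{local}) then integrates to an Airy function,
\begin{equation}
I_j=\Big(\frac{-B}{\prod_\alpha\zeta_\alpha s_\alpha}\Big)^{1/2}
\frac{2\pi\ell\,e^{\Phi}}{(2\pi\tau_c)^{(D+1)/2}}
\big[{\rm Ai}(-\ell\Phi')+o(1)\big],
\label{airy}
\end{equation}
with all quantities taken at $\tau_c$. For $b=0$, both $\ell$ and the square root are positive. At sites within a bounded distance of a caustic ray, the argument tends to zero, and ${\rm Ai}(0)\ne0$. The prefactor is then $r^{-D/2+1/6}$, that is, $r^{-5/6}$ in 2D and $r^{-4/3}$ in 3D.

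The second possibility is the exceptional point of case 0, for which $b=0$ and $\bnu\propto(\sqrt{1+A^2},1,1)$. Put $\tau_0=\nu_1/\sqrt{1+A^2}$, $\nu_\pm=\nu_2\pm\nu_3$ and $\theta_{2,3}=p/2\pm\theta$. We allow $\nu_+-2\tau_0=O(r^{1/2})$ and $\nu_-=O(r^{1/4})$. Near its only zero, the bracket in Eq.~(\ref{descent}) is comparable to $(\tau-\tau_0)^2/r^2+p^2+\theta^4$. The offsets in $\nu_\pm$ change $\re\Psi$ by at most $O(r^{1/2})$ times the square root of this bracket. Dominated convergence thus applies on the scales $\tau-\tau_0\sim r^{1/2}$, $p\sim r^{-1/2}$ and $\theta\sim r^{-1/4}$, on which
\begin{align*}
\Psi={}&-\nu_1\arsinh A-\frac{1+A^2}{2A\tau_0}(\tau-\tau_0)^2\\
&+ip\Big(\tau-\frac{\nu_++\tau_0\theta^2}2\Big)-i\nu_-\theta+o(1).
\end{align*}
The Gaussian integration over $\tau$ and $p$ leaves an integral of Pearcey type \cite{Pearcey},
\begin{align}
I_j={}&\frac{e^{-\nu_1\arsinh A}}{4\pi^2\tau_0}
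\bigg\{o(r^{-1/4})+\int_{-\infty}^\infty d\theta\,\cos(\nu_-\theta)\nonumber\\
&\times\exp\Big[-\frac{1+A^2}{8A\tau_0}(\nu_+-2\tau_0+\tau_0\theta^2)^2\Big]\bigg\}.
\label{cusp}
\end{align}
Within a bounded distance of the ray, this reduces to
\begin{equation}
I_j\simeq\frac{\Gamma(1/4)}{8\pi^2}\Big(\frac{8A}{1+A^2}\Big)^{1/4}
\frac{e^{-\nu_1\arsinh A}}{\tau_0^{5/4}} .
\end{equation}
The gains of $1/6$ and $1/4$ in the power are those of the fold and cusp in optics \cite{Berry}. The count of roots excludes any other degeneracy.

The selection rule can be made algebraic in all cases except III. In case II with $C>0$, we have $\im\Phi'=C$ on $(0,\nu_D]$. The count can then be made in each quadrant separately, and gives one simple root in each. Since $h(\tau)=h(\bar\tau)-2C\im\tau$, we may follow $\cal P$ to its first crossing and return along the mirror image, which is lower. Hence only the root in the lower quadrant is retained.

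For symmetric bands ($C=0$), only cases 0 and II occur. With $u=\sinh y_D$, their real solutions are the roots of $F(u)=A$, where
\begin{equation}
F(u)=u+\sum_{\alpha<D}\Big[\frac{\nu_\alpha^2}{\nu_D^2}(1+u^2)-1\Big]^{1/2}
\end{equation}
is convex. Let $A_c=\min_uF$, with $A_c=\infty$ if $\nu_D=0$. For $A>A_c$, only the largest root is retained, and $I_j$ decays without oscillation. For $A<A_c$, a complex-conjugate pair is retained, and $I_j$ oscillates. The caustic is $A=A_c$.

To see this, note that $A\ge F(0)$ means $\tau_*\le\nu_D$, which is case 0 with $u\ge0$. If $A<F(0)$ and $\nu_{D-1}>\nu_D$, we are in case II. When its two roots are real and distinct, the larger is a minimum of $h$ along the axis. Its descending sectors are mirror images that lead to different valleys, and hence to the two far ends. When the roots are complex, both are retained by symmetry. Finally, if $\nu_2=\nu_3$ in 3D, then $A_c=F(0)$, and $A<A_c$ gives the pair of case 0.

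In 2D, with $\bnu=r(\cos\phi,\sin\phi)$, Eq.~(\ref{saddle}) is solved by
\begin{gather}
q=(a^2\sin^22\phi-4\cos^22\phi)^{1/2},\quad
\tau^2=\frac{r^2(a+q)}{a(a^2+4)},\nonumber\\
y_{1,2}=\arsinh\Big[\frac a2\pm\frac{(a^2+4)\cos2\phi}{2(a+q)}\Big].
\end{gather}
Since $Q\tau^2=r^2q/2$, Eq.~(\ref{main}) becomes
\begin{equation}
I_j=\Big(\frac{2B}q\Big)^{1/2}\frac{e^{-\nu_1y_1-\nu_2y_2}}{2\pi r}\,[1+O(r^{-1})].
\label{2D}
\end{equation}
For $C>0$, a single nondegenerate solution is retained. Continuity from the diagonal, where $q=a$, then shows that all branches are principal, with $\phi=0$ and $C=0$ taken as limits. If $C=0$ and $q^2<0$, the complex conjugate must be added. On the axis and the diagonal, Eq.~(\ref{2D}) with $b=0$ agrees with Ref.~\cite{JK04}. The power $5/6$ occurs exactly when $q=0$, i.e.\ when
\begin{equation}
b=0,\qquad\tan2\phi=2/A .
\end{equation}
This lies in the range left open by JK, and is an exception to their conclusion about the power. An example is the $[21]$ direction at $A=3/2$.

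In 3D, $A_c$ vanishes along $[111]$ and increases strictly, without bound, with $\nu_1/\nu_3$ and $\nu_2/\nu_3$. For $b=0$ and every $A>0$, the caustic directions thus form a closed curve around each body diagonal. The prefactor is $r^{-4/3}$ on this curve, except in the three directions equivalent to $(\sqrt{1+A^2},1,1)$, where it is $r^{-5/4}$. For $b\ne0$, it is $r^{-3/2}$ unless the two roots of case III merge, when it is $r^{-4/3}$.

We turn to the dependence of $\lambda$ on the energy parameter $A$, for $b=0$. At large $A$, in a fixed direction with $\nu_D>0$, we have $\tau\simeq\sigma/A$ and
\[
\lambda r=\sum_\alpha\nu_\alpha\ln\frac{2A\nu_\alpha}\sigma
+\frac{\sigma^2}{4A^2}\sum_\alpha\frac1{\nu_\alpha}+O(rA^{-4}).
\]
The displayed terms are the TDE result, which is thus the beginning of an expansion valid inside the caustic cone.

For small $A$, which is proportional to the direct gap, we use $d\lambda/dA=\re\tau/r$. This follows from the stationarity of $\Phi$. In 3D, off the diagonal, a retained root then solves $s_1+s_2-s_3=A$ in the closed upper quadrant. The left side diverges as $\tau\to0$ and tends to $-i$ as $\tau\to\infty$, so $\tau/r$ stays bounded away from both. Any limit point as $A\to0$ obeys $s_1+s_2=s_3$, and squaring twice gives
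\[
3\tau^4-2r^2\tau^2+r^4-2\sum_\alpha\nu_\alpha^4=0 .
\]
Both roots $\tau^2$ are real. Imaginary $\tau$ is excluded, since there $|s_1+s_2-s_3|\ge1$. Real $\tau<\nu_1$ is excluded, since there $\re(s_1+s_2-s_3)>0$. As the smaller root is below $r^2/3\le\nu_1^2$, only the larger remains. At it all $y_\alpha$ are imaginary, so that $\lambda\to0$. Hence
\begin{equation}
\lim_{A\to0}\frac\lambda A=
\bigg[\frac{1+\big(6\sum_\alpha\nu_\alpha^4/r^4-2\big)^{1/2}}3\bigg]^{1/2}.
\label{small}
\end{equation}
This also holds on the diagonal, where $\lambda=\sqrt3\arsinh(A/3)$. The limit equals $1$, $\sqrt{2/3}$ and $\sqrt{1/3}$ along $[100]$, $[110]$ and $[111]$. The linear law proposed in Ref.~\cite{Ismail}, and seen numerically along $[111]$ in Ref.~\cite{TDE}, therefore holds in every direction in 3D. In 2D, by contrast, Eq.~(\ref{2D}) gives $\lambda\simeq(A\cos2\phi)^{1/2}$ off the diagonal, which is the square-root law of JK.

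The solution also shows a limitation of the usual way of bounding the DM. Stationarity gives $\partial(\lambda r)/\partial\nu_\alpha=\re y_\alpha$, and $\re y_D<0$ in case II whenever $\nu_D>0$. The envelope of the DM thus \emph{grows} there as $\nu_D$ increases with the other components fixed. The best exponent obtainable from a rigid imaginary shift of the Brillouin zone is convex and even in $\nu_D$, and so cannot decrease as $\nu_D$ increases. It is therefore strictly smaller than the true exponent in these directions. In the language of Ref.~\cite{Pemantle}, the governing critical points are not minimal.

In summary, the asymptotic DM of the two-band insulator has been found in 2D and 3D for arbitrary hybridization, band asymmetry and direction. The decay length follows from the algebraic system (\ref{saddle}). The governing solution is identified explicitly, except in case III, where the path criterion decides between two roots. The prefactor is $r^{-D/2}$ away from caustics, and $r^{-5/6}$, $r^{-4/3}$ or $r^{-5/4}$ on them. The derivation relies on the separability of $S_\k$, and we make no claim about other lattices.

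\end{document}
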